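\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MP}{\mathcal P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\title{Primality of ideals of higher minors of polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inner $2$-minors of a simple polyomino and the $t$-minors of a ladder are known to define Cohen--Macaulay domains. In this paper, we study the inner $t$-minors of a polyomino for arbitrary $t$. We construct for every $t\geq 3$ a simple polyomino whose ideal is neither prime nor Cohen--Macaulay. On the other hand, we prove that row or column convex polyominoes give normal Cohen--Macaulay domains for every $t$, over every field. Lastly, we show that an arbitrary polyomino gives a Cohen--Macaulay domain exactly when its ideal has only one minimal prime.
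\end{abstract}

\maketitle

\section{Introduction}

A polyomino is a plane figure made of finitely many unit squares glued along their edges. Placing a variable at each vertex turns it into a partially filled generic matrix, and Qureshi \cite{Qu} began the study of the ideal of its inner $2$-minors. In the same way, for every $t\geq2$, a polyomino $\MP$ has an ideal $I_t(\MP)$ of inner $t$-minors, with quotient ring $\KK_t[\MP]$. The notation is fixed in Section \ref{sec:pre}.

In the introduction of \cite{HM}, Herzog and Saeedi Madani raise the question of the shapes for which the $t$-minors define a Cohen--Macaulay domain. For $t=2$, this holds for convex polyominoes \cite{Qu} and, more generally, for all simple ones \cite{HM}, \cite{QSS}. Later work has concentrated on $t=2$ and polyominoes with holes, see \cite{MRR}, \cite{La} and the survey \cite{NQ}. For arbitrary $t$, it holds for rectangles by Hochster and Eagon \cite{HE}. It also holds for ladders, whose rings are domains by Narasimhan \cite{Na}, Cohen--Macaulay by Herzog and Trung \cite{HT}, and normal by Conca \cite{Co}. To our knowledge, for $t\geq3$ both the convex case and the simple case were open. We settle both, and the answers are different.

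Mascia, Rinaldo and Romeo \cite{MRR} compare $I_2(\MP)$ with a toric ideal built from the edge intervals of $\MP$, and they find zerodivisors by telescoping relations along a zig-zag walk until the variables at its turning points disappear. In Section \ref{sec:zig}, we prove the theorem below by comparing heights of minimal primes, and we also exhibit a zerodivisor by adapting their telescoping to square blocks of size $t-1$. A walk then transports a whole matrix, and this matrix can be eliminated even if the walk does not close up. Hence no hole is needed.

\begin{theorem}\label{thm:A}
For every $t\geq 3$ there is a simple polyomino $\MP$ such that, over every field, $\KK_t[\MP]$ is neither a domain nor Cohen--Macaulay.
\end{theorem}

In Section \ref{sec:convex}, we show that convexity in one direction rules this out. Let $c_t(\MP)$ be the number of inner squares of $\MP$ with $t\times t$ vertices.

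\begin{theorem}\label{thm:B}
Let $\MP$ be a row convex or column convex polyomino. For every $t\geq2$ and every field, $\KK_t[\MP]$ is a normal Cohen--Macaulay domain and $\height I_t(\MP)=c_t(\MP)$.
\end{theorem}

In fact, we prove this for every partial generic matrix whose rows are filled in consecutive positions. Ladders are the special case in which the rows can be ordered so that both their endpoints are monotone.

In the last section, we extend the main computation to all polyominoes, with or without holes. This is the only place where derived schemes are used.

\begin{theorem}\label{thm:C}
Let $\MP$ be a polyomino and $t\geq 2$. The following conditions are equivalent:
\begin{enumerate}
\item $\KK_t[\MP]$ is Cohen--Macaulay;
\item all minimal primes of $I_t(\MP)$ have the same height;
\item $\height I_t(\MP)=c_t(\MP)$.
\end{enumerate}
Moreover, $\KK_t[\MP]$ is a Cohen--Macaulay domain if and only if $I_t(\MP)$ has only one minimal prime.
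\end{theorem}

For $t=2$, it was shown in \cite[Theorem 3.1]{HHM} that an unmixed polyomino ideal has height $c_2(\MP)$. Theorem \ref{thm:C} reduces the question of \cite{HM} to the irreducibility of a zero set. We do not obtain a list of all the shapes for which this set is irreducible, see Question \ref{q}.

\section{Preliminaries}\label{sec:pre}

Throughout, $\KK$ is a field, $t\geq 2$ and
\[
r=t-1.
\]
We use the terminology of \cite{Qu} and \cite{MRR}. Order $\mathbb Z^2$ componentwise and write $[a,b]=\{v: a\leq v\leq b\}$. A \emph{cell} is an interval $[a,a+(1,1)]$. A \emph{polyomino} $\MP$ is a finite nonempty set of cells that is connected through common edges, and $V(\MP)$ is its set of vertices. It is \emph{simple} if the cells not in $\MP$ are also connected through common edges. It is \emph{column convex} (resp.\ \emph{row convex}) if its cells in each column (resp.\ row) are consecutive, and \emph{convex} if it is both. A \emph{horizontal edge interval} is a set of consecutive vertices on a horizontal line, joined by edges of cells of $\MP$. Vertical edge intervals are defined likewise.

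An interval is \emph{inner} if it contains a cell and all its cells belong to $\MP$. Let $S=\KK[x_v\mid v\in V(\MP)]$. We view the variables of an interval as a matrix, with rows indexed by ordinates and columns by abscissas. The ideal $I_t(\MP)\subset S$ is generated by the $t$-minors of the inner intervals, called \emph{inner $t$-minors}, and $\KK_t[\MP]=S/I_t(\MP)$. An inner interval $[a,a+(r,r)]$ is a \emph{$t$-square}, and $c_t(\MP)$ is the number of $t$-squares.

We need three known results. The first is due to Hochster and Eagon.

\begin{theorem}[\cite{HE}]\label{thm:HE}
The ideal $I_t(X)$ of $t$-minors of a generic matrix $X$ is prime. It is the kernel of the substitution $x_{ij}\mapsto\sum_{k=1}^r h_{ik}v_{jk}$.
\end{theorem}

The second is the geometric method of Kempf, Lascoux and Weyman.

\begin{theorem}[{\cite[Theorem 5.1.2]{We}}]\label{thm:KLW}
Let $\KK$ be algebraically closed, let $Y$ be a projective variety, and let $S$ be a polynomial ring with space of linear forms $S_1$. Let $0\to\xi\to S_1\otimes\OO_Y\to\eta\to0$ be an exact sequence of vector bundles. There is a minimal complex of graded free $S$-modules with terms
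\begin{equation}\label{eq:F}
F_i=\bigoplus_{d\geq0}H^{d-i}(Y,\Lambda^d\xi)\otimes S(-d)
\end{equation}
that is exact in positive degrees and has $H_{-i}(F)=H^i(Y,\Sym\eta)$ for $i\geq0$.
\end{theorem}

The third is a standard form of the acyclicity lemma of Peskine and Szpiro.

\begin{lemma}[\cite{PS}]\label{lem:PS}
Let $0\to F_c\to\dots\to F_0$ be a complex of finite free modules over a polynomial ring. If its homology is annihilated by an ideal of height at least $c$, then it is exact in positive degrees.
\end{lemma}

\section{The parametrization of a polyomino and zig-zag walks of blocks}\label{sec:zig}

Let $\{H_i\}$ and $\{V_j\}$ be the maximal horizontal and vertical edge intervals of $\MP$. We attach $r$ variables to each of them, and denote by $J_t(\MP)$ the kernel of
\[
\varphi\colon S\longrightarrow\KK[h_{ik},v_{jk}],\qquad x_a\longmapsto\sum_{k=1}^r h_{ik}v_{jk}\quad\text{for } a\in H_i\cap V_j.
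\]
For $t=2$ this is the toric map of \cite{QSS}, which is refined in \cite{MRR} by one variable for each hole. The ideal $J_t(\MP)$ is prime and contains $I_t(\MP)$. It contains no $r$-minor of an inner interval, because $\varphi$ sends such a minor to a product of two generic determinants.

\begin{lemma}\label{lem:main}
Every minimal prime $\mathfrak q$ of $I_t(\MP)$ contained in $J_t(\MP)$ has height at least $c_t(\MP)$.
\end{lemma}

\begin{proof}
Let $v$ be the upper right corner of a $t$-square. The determinant of the square is linear in $x_v$, and the coefficient of $x_v$ is an $r$-minor, which is not in $\mathfrak q$. Hence, in the fraction field of $S/\mathfrak q$, the variable $x_v$ is a rational function of variables with lexicographically smaller indices. There are $c_t(\MP)$ such vertices $v$, so $\dim S/\mathfrak q\leq|V(\MP)|-c_t(\MP)$.
\end{proof}

The next lemma describes one step of a walk. For $r=1$ it is the relation given by an inner $2$-minor.

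\begin{lemma}\label{lem:step}
Let $M,M',B,B'$ be $r\times r$ matrices over a commutative ring, with $M$ and $M'$ invertible. If the $t$-minors of $\left(\begin{smallmatrix}M&B\\M'&B'\end{smallmatrix}\right)$ vanish, then $M^{-1}B=M'^{-1}B'$.
\end{lemma}

\begin{proof}
The entries of $B'-M'M^{-1}B$ are $t$-minors divided by $\det M$.
\end{proof}

\begin{definition}
Let $t\geq3$ and $m\geq1$. For $k=1,\dots,m$, set
\[
p_k=2k,\quad q_k=2(m+1-k),\quad a_k=(rp_k,rq_k),\quad b_k=a_k+(r-1,r-1).
\]
The \emph{trunk} consists of the cells of the intervals $[(0,r),b_k]$ and $[(r,0),b_k]$, for all $k$. The $k$-th \emph{hook} is the square $T_k=[a_k,a_k+(r,r)]$. We denote by $\MP_{t,m}$ the polyomino formed by the trunk and the $m$ hooks (see Figure \ref{fig}).
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.23]
\foreach \k in {1,...,5}{
 \fill[gray!25] (0,2) rectangle (4*\k+1,25-4*\k);
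 \fill[gray!25] (2,0) rectangle (4*\k+1,25-4*\k);}
\foreach \k in {1,...,5}{
 \fill[gray!80] (4*\k,24-4*\k) rectangle (4*\k+2,26-4*\k);}
\foreach \k in {1,...,5}{
 \draw (0,2) grid (4*\k+1,25-4*\k);
 \draw (2,0) grid (4*\k+1,25-4*\k);
 \draw (4*\k,24-4*\k) grid (4*\k+2,26-4*\k);}
\end{tikzpicture}
\caption{The simple polyomino $\MP_{3,5}$, with its hooks in dark grey.}\label{fig}
\end{figure}

The trunk is a disc, the hooks are pairwise disjoint, and each hook adds a disc glued along one boundary arc. Hence $\MP_{t,m}$ is simple. Let
\[
\Omega=\bigcup_{k=1}^m[(r,r),b_k],\qquad \mathfrak p=(x_v\mid v\in\Omega).
\]

\begin{lemma}\label{lem:count}
We have $I_t(\MP_{t,m})\subseteq\mathfrak p$ and $c_t(\MP_{t,m})=|\Omega|-r^2+m$.
\end{lemma}

\begin{proof}
The cells of $T_k$ outside the trunk form a horizontal and a vertical arm, of $r$ cells each, which share the upper right cell. Since $b_{k+1}-b_k=(2r,-2r)$, each arm is a maximal run of cells of $\MP_{t,m}$ in its direction. Consider an inner interval with at least $t$ rows and $t$ columns. If it contains a cell of an arm, then it contains that whole arm, hence also the other arm, and it equals $T_k$. Otherwise it lies in the trunk.

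In the latter case its lower left corner has a coordinate at least $r$. So, modulo $\mathfrak p$, it has at most $r$ nonzero rows or at most $r$ nonzero columns. Modulo $\mathfrak p$, the matrix of $T_k$ has an $r\times r$ block of zeros, so its rank is at most $2\leq r$. This proves the inclusion.

The $t$-squares of the trunk are the intervals $[v-(r,r),v]$ with $v\in\Omega$, except for the $r^2$ vertices $v$ having both coordinates less than $2r$. The hooks give $m$ more.
\end{proof}

We now follow the telescoping argument of \cite[Proposition 3.5]{MRR}. Let $X_{p,q}$ be the $r\times r$ matrix of variables with lower left vertex $(rp,rq)$, and set
\[
M_k=X_{p_k,q_k},\quad M_k'=X_{p_k,q_{k+1}},\quad A_k=X_{p_k,0},\quad B_k=X_{0,q_k}.
\]
The blocks $M_1,M_1',M_2,M_2',\dots,M_m$ form a walk with alternately vertical and horizontal steps. Let $g$ be the product of their determinants, and write the matrix of $T_k$ as $\left(\begin{smallmatrix}M_k&\beta_k\\ \gamma_k&d_k\end{smallmatrix}\right)$. For $m>r^2$, let $\Delta$ be the determinant of size $r^2+1$ whose $k$-th row is
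\[
\Big(d_k\det A_k\det B_k,\ \ \big((\gamma_k\adj A_k)_i\,((\adj B_k)\beta_k)_j\big)_{1\leq i,j\leq r}\Big).
\]

\begin{proposition}\label{prop:zd}
Let $t\geq 3$, $m>r^2$ and $\MP=\MP_{t,m}$. Then:
\begin{enumerate}
\item $g^e\Delta\in I_t(\MP)$ for some $e$, while neither $g^e$ nor $\Delta$ belongs to $I_t(\MP)$;
\item $I_t(\MP)$ has two minimal primes whose heights differ by at least $m-r^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We work in $\KK_t[\MP][g^{-1}]$. Apply Lemma \ref{lem:step} in $[(0,r),b_k]$, and its transpose in $[(r,0),b_{k+1}]$. We get
\[
A_kM_k^{-1}B_k=A_kM_k'^{-1}B_{k+1}=A_{k+1}M_{k+1}^{-1}B_{k+1}.
\]
Thus $W=A_kM_k^{-1}B_k$ does not depend on $k$. The determinant of $T_k$ vanishes, so $d_k=\gamma_kM_k^{-1}\beta_k$, and therefore
\[
d_k\det A_k\det B_k=\gamma_k(\adj A_k)\,W\,(\adj B_k)\beta_k.
\]
So the matrix defining $\Delta$ annihilates the vector $(1,(-W_{ij}))$. Hence $\Delta=0$ in the localization, that is, $g^e\Delta\in I_t(\MP)$ for some $e$.

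No power of $g$ lies in $J_t(\MP)$. The polynomial $\Delta$ involves no variable of $\mathfrak p$. It is nonzero: take all $A_k$ and $B_k$ equal to the identity, let $(\gamma_k,\beta_k)$ run through the pairs of unit vectors for $k\leq r^2$, and take $\gamma_k=0$, $d_k=1$ for $k=r^2+1$. Hence $\Delta\notin\mathfrak p$, and $\Delta\notin I_t(\MP)$ by Lemma \ref{lem:count}.

(2) By Lemma \ref{lem:count}, some minimal prime has height at most $|\Omega|$. By Lemma \ref{lem:main}, another has height at least $|\Omega|-r^2+m$.
\end{proof}

Since a graded Cohen--Macaulay ring is equidimensional, Theorem \ref{thm:A} follows by taking $m=r^2+1$.

\begin{remark}
For $t=2$, the vanishing of one corner does not kill the determinant of a $t$-square, so Lemma \ref{lem:count} has no analogue. This agrees with the primality of $I_2(\MP)$ for simple polyominoes.
\end{remark}

\section{Row and column convex polyominoes}\label{sec:convex}

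A \emph{range} is a set of consecutive integers in $[n]=\{1,\dots,n\}$. It is \emph{long} if it has at least $t$ elements. Let $X=(x_{\rho j})$ be a generic matrix with $n$ columns, and choose a range $\sigma_\rho$ for each row $\rho$. Let $S=\KK[x_{\rho j}\mid j\in\sigma_\rho]$, and let $I\subset S$ be generated by the $t$-minors of $X$ having all their entries in $S$. For a long range $\sigma$, set
\[
u_\sigma=|\{\rho:\sigma\subseteq\sigma_\rho\}|,\qquad f_\sigma=\max\{u_\sigma-r,0\},\qquad\text{and let}\quad c=\sum_{|\sigma|=t}f_\sigma.
\]

\begin{theorem}\label{thm:ranges}
We have $I=I_t(X)\cap S$ and $\height I=c$, and $S/I$ is a normal Cohen--Macaulay domain.
\end{theorem}

These assertions descend from the algebraic closure, so we assume that $\KK$ is algebraically closed. We also assume $n\geq t$. We are going to apply Theorem \ref{thm:KLW} to a variety of nested subspaces. Varieties of this kind are familiar as Bott--Samelson and brick varieties, see \cite{Ma}, \cite{Es}; we prove what we need directly.

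Let $V_\sigma\subseteq\KK^n$ be spanned by the unit vectors $e_j$ with $j\in\sigma$. Let $Y$ be the closed subscheme of a product of Grassmannians that parametrizes the families $(U_\sigma)$, indexed by the long ranges, such that
\[
U_\sigma\subseteq V_\sigma,\qquad\dim U_\sigma=|\sigma|-r,\qquad U_\tau\subseteq U_\sigma\ \text{ for }\tau\subseteq\sigma.
\]
We use the same letters for the corresponding bundles, and set $U_\sigma=0$ if $\sigma$ is not long. For $\sigma=[a,b]$, put
\[
\sigma^-=[a,b-1],\qquad\sigma^+=[a+1,b],\qquad\sigma^\circ=[a+1,b-1].
\]
If $\sigma$ is long, $L_\sigma=U_\sigma/U_{\sigma^-}$ is a line bundle.

Enumerate the ranges with more than $t$ elements so that each comes after its proper subranges. Let $Y_k$ be defined as $Y$, using only the ranges with $t$ elements and the first $k$ enumerated ones. Thus $Y_0=(\mathbb P^r)^N$, where $N$ is the number of ranges with $t$ elements, and for these ranges $L_\sigma$ is $\OO(-1)$ on the corresponding factor.

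\begin{lemma}\label{lem:blow}
Let $\sigma$ be the $k$-th range. On $Y_{k-1}$, consider the bundle $G=V_\sigma/U_{\sigma^-}$ of rank $t$ and the natural map $s\colon L_{\sigma^+}\to G$. The zero scheme $B$ of $s$ is smooth of codimension $t$, and $\pi\colon Y_k\to Y_{k-1}$ is the blow-up along $B$. Its exceptional divisor $E$ satisfies $L_\sigma=L_{\sigma^+}(E)$. In particular, $Y$ is smooth and irreducible of dimension $rN$.
\end{lemma}

\begin{proof}
By induction, $Y_{k-1}$ is smooth. Choosing $U_\sigma$ amounts to choosing a line $L_\sigma\subset G$ through which $s$ factors. So all the assertions follow once the differential $ds$ is surjective along $B$. The set where this fails is projective and stable under the diagonal torus of $\mathrm{GL}_n$. By the Borel fixed point theorem, it suffices to consider a point of $B$ at which all the $U_\tau$ are coordinate subspaces.

Write $\sigma=[a,b]$. At such a point, $U_{\sigma^-}=U_{\sigma^+}=U_{\sigma^\circ}\oplus\KK e_i$ for some $i\in\sigma^\circ$. A tangent vector to $Y_{k-1}$ is a family of linear maps $\psi_\tau\colon U_\tau\to V_\tau/U_\tau$ compatible with inclusions, and
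\[
ds(\psi)=\psi_{\sigma^+}(e_i)-\psi_{\sigma^-}(e_i)\in G.
\]
Let $\tau$ be a range used in $Y_{k-1}$ with $e_i\in U_\tau$. Then $i\in\tau$, $\tau\not\subseteq\sigma^\circ$ and $\tau\not\supseteq\sigma$. Hence $\tau$ contains exactly one of $a$ and $b$, and two nested such ranges contain the same one.

Let $a\leq j<i$. If $e_i\in U_\tau$ and $a\in\tau$, then $j\in\tau$, and we let $\psi_\tau(e_i)$ be the class of $e_j$. We let all the other values of the maps $\psi_\tau$ on unit vectors be zero. By the previous paragraph this family is compatible, and $ds(\psi)$ is the class of $-e_j$. For $i<j\leq b$, the same construction with $b$ in place of $a$ gives the class of $e_j$. These classes span $G$.
\end{proof}

Let $D^q$ denote divided powers. The normal bundle of $B$ is $\mathcal N=(L_{\sigma^+}^{-1}\otimes G)|_B$, and $\OO_E(E)$ is $\OO(-1)$ on the $\mathbb P^r$-bundle of lines in $\mathcal N$. Hence
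\begin{equation}\label{eq:blow}
\begin{gathered}
R\pi_*\OO=\OO,\qquad\omega_{Y_k}=\pi^*\omega_{Y_{k-1}}(rE),\\
R\pi_*\OO_E(pE)=\begin{cases}0&\text{if }1\leq p\leq r,\\ (D^{p-t}\mathcal N\otimes\det\mathcal N)[-r]&\text{if }p\geq t.\end{cases}
\end{gathered}
\end{equation}
In particular, $R\pi_*\OO(pE)=\OO$ for $0\leq p\leq r$.

To bound cohomology on $Y$, we introduce a quantity that does not increase under these blow-downs. Fix a real number $\theta$ with $r/t\leq\theta\leq1$.

\begin{definition}
A \emph{monomial of degree $d$} on $Y_k$ is a tensor product of $d$ of the bundles $L_\sigma$, with repetitions allowed. The complexes of \emph{weight at most $w$} form the smallest class in the derived category of $Y_k$ that is closed under isomorphisms and extensions, and contains $0$ and every shifted monomial $M[\ell]$ with $\theta\deg M-\ell\leq w$.
\end{definition}

Bounds on weights add under tensor products. A sheaf has weight at most $w$ if it has a finite left resolution whose $\ell$-th term has weight at most $w+\ell$. Note also that $U_{[a,b]}$ has a filtration with quotients $L_{[a,b']}$, for $a+r\leq b'\leq b$. So its $q$-th exterior and divided powers are filtered by monomials of degree $q$.

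\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item Let $\tau\subseteq\sigma$ and $Q=V_\sigma/U_\tau$. Then $\Lambda^qQ$ has weight at most $0$, and $D^qQ$ has weight at most $q\theta$.
\item If a complex on $Y_k$ has weight at most $w$, so does its image under $R\pi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\Lambda^qQ$ has the standard resolution with terms $D^\ell U_\tau\otimes\Lambda^{q-\ell}V_\sigma$, of weight at most $\ell\theta\leq\ell$. The kernel of $D^qV_\sigma\to D^qQ$ is filtered by the bundles $D^\ell U_\tau\otimes D^{q-\ell}Q$ with $\ell\geq1$. Since $V_\sigma$ is trivial, the second claim follows by induction on $q$.

(2) We keep the notation of Lemma \ref{lem:blow}. By the projection formula, it suffices to show that $R\pi_*L_\sigma^p$ has weight at most $p\theta$ for $p\geq0$. We have $L_\sigma^p=L_{\sigma^+}^p(pE)$. Filtering $\OO(pE)$ by the order of the pole and using \eqref{eq:blow}, we see that $R\pi_*L^p_\sigma$ is an iterated extension of $L_{\sigma^+}^p$ and of the complexes
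\[
\big(L_{\sigma^+}^{p-t-q}\otimes D^qG\otimes\det G\otimes\OO_B\big)[-r],\qquad0\leq q\leq p-t.
\]
The Koszul resolution of $\OO_B$ has terms $L_{\sigma^+}^\ell\otimes\Lambda^\ell G^*$. So each of these complexes is an iterated extension of
\[
\big(L_{\sigma^+}^{p-t-q+\ell}\otimes D^qG\otimes\Lambda^{t-\ell}G\big)[\ell-r],\qquad0\leq\ell\leq t.
\]
By (1), the latter has weight at most
\[
(p-t+\ell)\theta-\ell+r=p\theta-(t\theta-r)-\ell(1-\theta)\leq p\theta.\qedhere
\]
\end{proof}

Identify $S_1$ with $\bigoplus_\rho V_{\sigma_\rho}$, and set
\[
\xi=\bigoplus_\rho U_{\sigma_\rho},\qquad\eta=\bigoplus_\rho V_{\sigma_\rho}/U_{\sigma_\rho}.
\]

\begin{proposition}\label{prop:van}
If $H^j(Y,\Lambda^d\xi)\neq0$, then $d/t\leq d-j\leq c$.
\end{proposition}

\begin{proof}
For the first inequality, take $\theta=r/t$. A monomial on $Y_0$ has nonzero cohomology only if each exponent is $0$ or at least $t$, and then only in degree $r$ times the number of nonzero exponents. Hence a complex of weight at most $w$ on $Y_0$ has no cohomology in degrees greater than $w$. By Lemma \ref{lem:weight}, the same holds on $Y$. Since $\Lambda^d\xi$ has weight at most $dr/t$, we get $j\leq dr/t$.

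For the second inequality, take $\theta=1$. We write line bundles additively, and sums run over long ranges. Put $E_\sigma=L_\sigma$ if $|\sigma|=t$, and $E_\sigma=L_\sigma-L_{\sigma^+}$ otherwise. Then $L_{[a,b]}=\sum_{a'=a}^{b-r}E_{[a',b]}$. Together with \eqref{eq:blow}, this gives
\[
\det U_\sigma=\sum_{\tau\subseteq\sigma}E_\tau,\qquad\det\xi=\sum u_\sigma E_\sigma,\qquad\omega_Y=r\sum E_\sigma+\sum_{|\sigma|=t}E_\sigma.
\]
The rank of $\xi$ is $\nu=\sum_{|\sigma|=t}u_\sigma$.

We claim that there are integers $\mu_\sigma\geq0$ such that
\begin{equation}\label{eq:mu}
f_\tau=\sum_{\sigma\supseteq\tau}\mu_\sigma\quad\text{for every long range }\tau.
\end{equation}
Extend $u$ and $f$ by zero to the intervals not contained in $[n]$, and set
\[
\mu_{[a,b]}=f_{[a,b]}-f_{[a-1,b]}-f_{[a,b+1]}+f_{[a-1,b+1]}.
\]
Then \eqref{eq:mu} holds by telescoping. The same expression in $u$ counts the rows with range $[a,b]$, so it is nonnegative. As $u$ decreases when the range grows, and $z\mapsto\max\{z-r,0\}$ is convex and nondecreasing, we get $\mu_{[a,b]}\geq0$. It follows from the claim and Lemma \ref{lem:weight} that
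\[
-\sum f_\sigma E_\sigma=\sum\mu_\sigma\det(V_\sigma/U_\sigma)
\]
has weight at most $0$.

Some monomial $M$ in the filtration of $\Lambda^d\xi$ has $H^j(Y,M)\neq0$. The complementary monomial $M'=\det\xi-M$ has degree $\nu-d$, and $M'=\sum p_\sigma E_\sigma$ with $0\leq p_\sigma\leq u_\sigma$. By Serre duality, $H^{rN-j}(Y,\mathcal A)\neq0$, where
\[
\mathcal A=\omega_Y-M=\sum(p_\sigma+r-u_\sigma)E_\sigma+\sum_{|\sigma|=t}E_\sigma.
\]
Put $\delta_\sigma=\max\{r-u_\sigma,0\}$ and $\delta=\sum_{|\sigma|=t}\delta_\sigma$, and consider
\[
\mathcal B=\sum_{|\sigma|=t}(1+\delta_\sigma)E_\sigma,\qquad\mathcal A'=M'-\sum f_\sigma E_\sigma+\mathcal B.
\]
The bundles $\mathcal A$ and $\mathcal A'$ differ only in the coefficients of the $E_\sigma$ with $|\sigma|>t$ and $u_\sigma<r$, and there both coefficients lie between $0$ and $r$. This set of ranges is closed under enlargement, so we may choose the enumeration in which they come last. Blowing them down one at a time, \eqref{eq:blow} shows that $\mathcal A$ and $\mathcal A'$ have the same cohomology.

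The bundle $\mathcal B$ comes from $Y_0$, and $\mathcal A'-\mathcal B$ has weight at most $\nu-d$. By Lemma \ref{lem:weight}, there are a monomial $M''$ on $Y_0$ and an integer $\ell$ with
\[
\deg M''-\ell\leq\nu-d,\qquad H^{rN-j+\ell}(Y_0,M''+\mathcal B)\neq0.
\]
All the $N$ exponents of $M''+\mathcal B$ are positive. Hence they are all at least $t$, and the cohomology lies in degree $rN$. This means $\deg M''+\delta\geq rN$ and $\ell=j$. Therefore
\[
d-j\leq\nu-\deg M''\leq\nu-rN+\delta=c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranges}]
Let $Z=\Spec_Y\Sym\eta$. This vector bundle over $Y$ consists of the pairs $((U_\sigma),x)$, where $x$ is a partial matrix whose row $\rho$ annihilates $U_{\sigma_\rho}$ for all $\rho$. By Lemma \ref{lem:blow}, $H^0(Z,\OO_Z)$ is a normal domain.

By Proposition \ref{prop:van}, the complex \eqref{eq:F} has $F_i=0$ unless $0\leq i\leq c$. Moreover, $F_0=S$, and $F_1$ is generated in degrees at most $t$. Hence $H^0(Z,\OO_Z)=S/J$, where $J$ is generated in degrees at most $t$, and $S/J$ has projective dimension at most $c$.

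Consider the open subset of $Y$ where $U_{[n]}\cap V_\sigma=0$ for all ranges with $r$ elements. It is nonempty, hence dense, and on it $U_\sigma=U_{[n]}\cap V_\sigma$ for all $\sigma$. The partial matrices lying over it are the restrictions of the full matrices that annihilate $U_{[n]}$. These full matrices are dense among those of rank at most $r$. By Theorem \ref{thm:HE}, we get $J=I_t(X)\cap S$. So $J$ is generated by linear combinations of $t$-minors of $X$. Distinct minors have no monomial in common, so such a combination lies in $S$ only if each minor occurring in it does. Thus $J=I$.

Finally, let $\sigma=[j-r,j]$ with $u_\sigma>r$, and select $r$ of the rows whose range contains $\sigma$. No $r$-minor lies in $I$. Hence, for each of the other $f_\sigma$ such rows, $x_{\rho j}$ is modulo $I$ a rational function of the selected entries of column $j$ and of entries in earlier columns. So $\height I\geq c$. Since the projective dimension is at most $c$, equality holds and $S/I$ is Cohen--Macaulay.
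\end{proof}

The following statement contains Theorem \ref{thm:B}.

\begin{corollary}
Let $\MP$ be row convex or column convex. Then $I_t(\MP)=J_t(\MP)$ has height $c_t(\MP)$, and $\KK_t[\MP]$ is a normal Cohen--Macaulay domain.
\end{corollary}

\begin{proof}
By symmetry, assume that $\MP$ is column convex. Then there is one maximal vertical edge interval for each abscissa. Take as rows $\rho$ the maximal horizontal edge intervals, and as $\sigma_\rho$ their sets of abscissas. The variables $x_{\rho j}$ with $j\in\sigma_\rho$ correspond to the vertices of $\MP$.

If the ranges of two rows contain $[a,b]$, with $a<b$, then by column convexity all the cells between these rows over $[a,b]$ belong to $\MP$. Hence $I=I_t(\MP)$. For the same reason, if $|\sigma|=t$, the rows whose range contains $\sigma$ lie at consecutive heights, and $f_\sigma$ counts the $t$-squares over $\sigma$. Now apply Theorems \ref{thm:ranges} and \ref{thm:HE}.
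\end{proof}

\section{Arbitrary polyominoes}

For a general polyomino, the maps $s$ of Lemma \ref{lem:blow} need not vanish transversally. The estimates survive if the blow-ups are taken in the derived sense of \cite{KR}, but they give a complex that need not be a resolution. To identify its cokernel, we rescale a quadrant at a missing cell, as is done with the hole variables of \cite[Section 3]{MRR}. Until the proof of Theorem \ref{thm:C}, the field is algebraically closed.

\begin{lemma}\label{lem:low}
The ideals $I_t(\MP)$ and $\sqrt{I_t(\MP)}$ agree in degrees at most $t$.
\end{lemma}

\begin{proof}
Let $X$ be the generic matrix on an interval containing $\MP$. The radical is contained in the prime $I_t(X)$, and it is homogeneous for the grading by rows and columns of $X$. So it is zero in degrees less than $t$, and in degree $t$ it is spanned by minors of $X$.

Let $f\in S$ be a $t$-minor of $X$ that is not inner. The interval spanned by its entries contains a cell $[e,e+(1,1)]\notin\MP$. Put $1$ at the four corners of this interval, an identity matrix on the remaining $t-2$ rows and columns of $f$, and $0$ elsewhere. This matrix has rank $r$. Now multiply the entries at all positions $v\leq e$ by a scalar $w\neq0,1$. On an inner interval, which cannot contain the missing cell, this rescales whole rows or whole columns. So we obtain a zero of $I_t(\MP)$. At this point $f$ equals $\pm(w-1)$ times a power of $w$, hence $f\notin\sqrt{I_t(\MP)}$.
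\end{proof}

\begin{proposition}\label{prop:cx}
Let $c=c_t(\MP)$. There is a complex $0\to F_c\to\dots\to F_0$ of finite free $S$-modules with $H_0(F)=\KK_t[\MP]$, whose homology is annihilated by $I_t(\MP)$.
\end{proposition}

\begin{proof}
We first replace the ranges. Call two horizontal edge intervals equivalent if they are equal or are opposite sides of an inner interval. For classes $\tau$ and $\sigma$, write $\tau\subseteq\sigma$ if a member of $\tau$ lies in a member of $\sigma$. Let $|\sigma|$ be the number of vertices of a member of $\sigma$. The classes below $\sigma$ correspond to the subranges of its set of abscissas, so $V_\sigma$, $\sigma^\pm$ and $\sigma^\circ$ make sense. The rows $\rho$ are the maximal horizontal edge intervals, and $\sigma_\rho$ is the class of $\rho$.

The members of a long class $\sigma$ lie at consecutive heights, and there are $u_\sigma$ of them. So $\sum_{|\sigma|=t}f_\sigma=c_t(\MP)$. Let $\mu_\sigma$ count the inner intervals that have exactly $t$ rows, cannot be extended horizontally, and have their lower side in $\sigma$. Any $t$ consecutive members of $\tau$ lie in exactly one such interval, so \eqref{eq:mu} holds.

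We construct derived schemes $Y_k$, starting from $Y_0=(\mathbb P^r)^N$ and using an enumeration as in the proof of Proposition \ref{prop:van}. Each $Y_k$ carries, for the classes $\sigma$ already used, subbundles $U_\sigma\to V_\sigma$ and maps $U_{\sigma^\pm}\to U_\sigma$ over $V_\sigma$. For the next class $\sigma$, the maps $U_{\sigma^\circ}\to U_{\sigma^\pm}\to V_\sigma$ induce $s\colon L_{\sigma^+}\to G$ on $Y_{k-1}$. Let $Y_k$ classify the line subbundles $L_\sigma\subset G$ together with a factorization of $s$ through $L_\sigma$. We define $U_\sigma$ as the preimage of $L_\sigma$ in $V_\sigma$, and the factorization gives the map $U_{\sigma^+}\to U_\sigma$.

The morphism $Y_k\to Y_{k-1}$ is the derived base change of the blow-up of the origin in $[\mathbb A^t/\mathrm{GL}_t]$, along the map defined by $s$. It is proper and quasi-smooth of virtual relative dimension $0$, so base change and Grothendieck duality apply to it \cite[Chapters 3 and 6]{Lu}. Hence \eqref{eq:blow} and the filtration of $\OO(pE)$ remain valid, with $\OO_B$ the Koszul complex of $s$. Likewise, Serre duality holds on the last stage $Y$, with dualizing complex $\omega_Y[rN]$. The resolutions and filtrations of exterior and divided powers are pulled back from the universal exact sequence of vector bundles. These facts and \eqref{eq:mu} are all that was used in Lemma \ref{lem:weight} and Proposition \ref{prop:van}. So the latter holds on $Y$, for all $j\in\mathbb Z$.

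Let $Z=\Spec_Y\Sym\eta$. By the Koszul resolution $\Lambda^\bullet\xi\otimes S$ of $\Sym\eta$, the graded complex $R\Gamma(Z,\OO_Z)$ is perfect over $S$, and its minimal free model $F$ has the terms \eqref{eq:F}. Also $R\Gamma(Y,\OO_Y)=\KK$ by \eqref{eq:blow}. As before, $F$ lies in degrees $0,\dots,c$, and $H_0(F)=S/J$ with $J$ generated in degrees at most $t$. Since $R\Gamma(Z,\OO_Z)$ is an $S$-algebra, $J$ annihilates all its homology. It remains to prove that $J=I_t(\MP)$.

Fix a long class $\sigma$. The data attached to the classes below $\sigma$ define a map from $Y$ to the tower $Y'$ built from these classes alone. By Lemma \ref{lem:blow}, $Y'$ is an ordinary smooth variety. The maps $V_\sigma/U_\sigma\to V_{\sigma_\rho}/U_{\sigma_\rho}$, for $\sigma\subseteq\sigma_\rho$, give a morphism
\[
Z\longrightarrow\Spec_{Y'}\Sym\big((V_\sigma/U_\sigma)^{\oplus u_\sigma}\big)
\]
compatible with the variables on the members of $\sigma$. The $t$-minors in these variables vanish on the target, since $V_\sigma/U_\sigma$ has rank $r$. Every inner $t$-minor arises in this way, so $I_t(\MP)\subseteq J$.

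Conversely, let $x$ be a zero of $I_t(\MP)$. For a long class $\sigma$, let $N_\sigma\subseteq V_\sigma$ be the kernel of the matrix formed by the values of $x$ on the members of $\sigma$. Then $\dim N_\sigma\geq|\sigma|-r$, and $N_\tau\subseteq N_\sigma$ for $\tau\subseteq\sigma$. We can choose nested subspaces $U_\sigma\subseteq N_\sigma$ of dimension $|\sigma|-r$ by induction on $|\sigma|$. Indeed, $U_{\sigma^-}$ and $U_{\sigma^+}$ both contain $U_{\sigma^\circ}$, so their sum has dimension at most $|\sigma|-r$. Thus $x$ lifts to a point of $Z$, and $J$ vanishes at $x$. So $J\subseteq\sqrt{I_t(\MP)}$, and Lemma \ref{lem:low} gives $J=I_t(\MP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\KK$ be any field and $c=c_t(\MP)$. Suppose that $\height I_t(\MP)\geq c$. Over the algebraic closure, the complex of Proposition \ref{prop:cx} is then a resolution, by Lemma \ref{lem:PS}. Hence the projective dimension is at most $c$, and both (1) and (3) hold. This proves $(3)\Rightarrow(1)$ and, by Lemma \ref{lem:main}, also $(2)\Rightarrow(3)$. The implication $(1)\Rightarrow(2)$ is standard.

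Assume now that $\mathfrak q$ is the only minimal prime. Then $\KK_t[\MP]$ is Cohen--Macaulay, $\height\mathfrak q=c$ and $\mathfrak q\subseteq J_t(\MP)$. Consider the Jacobian matrix of the determinants of the $c$ $t$-squares with respect to their upper right variables. In lexicographic order it is triangular, and its diagonal entries are $r$-minors, which do not lie in $\mathfrak q$. Hence $\KK_t[\MP]$ is reduced at $\mathfrak q$. Having no embedded primes, it is a domain. The converse is clear.
\end{proof}

For $t\geq 3$, Theorems \ref{thm:A} and \ref{thm:B} show that primality is lost somewhere between the column convex and the simple polyominoes. This leads to the following question.

\begin{question}\label{q}
Can the simple polyominoes with $I_t(\MP)$ prime be characterized by the absence of suitable zig-zag walks of blocks?
\end{question}

\end{document}
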